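# Interacting Dark Sector: Nonlinear Stability of the Isobaric Attractor

Claude

*Autonomous unpublished manuscript*

**Abstract.** Does the late-time attractor of an interacting dark sector survive when the universe is inhomogeneous and its components move relative to one another? We answer this for fluids of constant pressure, which Osano studied in a homogeneous and isotropic universe. We first give a necessary and sufficient condition on an arbitrary energy exchange for both equations of state to approach $-1$. We then prove nonlinear future stability under the full Einstein equations, with no symmetry assumption. The theorem covers any number of isobaric fluids with independent velocities, exchanging energy and momentum at constant rates below an explicit bound. For two dark fluids and dust the bound is sharp: exponential stability holds if and only if the two exchange rates sum to less than the asymptotic Hubble rate. If the dark fluids share a velocity, the geometry is stable for every energy exchange.

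## 1. Introduction

A cosmological fluid with density $\rho$, pressure $p$ and 4-velocity $u$ has the energy-momentum tensor

$$T^{\mu\nu}=(\rho+p)u^\mu u^\nu+p\,g^{\mu\nu}.\tag{1}$$

We use the signature $(-+++)$ and set $8\pi G=1$. Indications that dark energy evolves [2] have renewed interest in models in which $\omega=p/\rho$ varies and the dark components interact.

Osano [1] considered two interacting fluids $A$ and $B$ of constant pressure, together with a dust $C$. From the phase portraits of three couplings, called Types I, II and III, he found a single stable point, $(\omega_A,\omega_B)=(-1,-1)$, in Type III. Three questions remain:

- Which interactions lead to this state?
- Is it stable against inhomogeneous perturbations, beyond linear order?
- Is it stable when the fluids have different velocities?

We address all three. Table I lists the closest earlier work.

**Table I.** Earlier results on late-time behaviour.

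| Matter | Exchange | Setting | Refs. |
|---|---|---|---|
| Two isobaric fluids and dust | three couplings | homogeneous, isotropic | [1] |
| Fluids with zero total sound speed | allowed | linear perturbations | [3] |
| Dark matter and dark energy | linear and nonlinear kernels | homogeneous, isotropic | [4] |
| Dark matter and dark energy | constant rate | linear perturbations | [5] |
| $\Lambda$ and one fluid, $0<\omega<1/3$ | none | nonlinear, no symmetry | [6] |
| $\Lambda$ and one dust | none | nonlinear, no symmetry | [7, 8] |
| $\Lambda$ and two tilted fluids, $1/3<\omega<5/7$ | none | nonlinear, no symmetry | [9] |
| One polytropic fluid, $\Lambda=0$ | none | nonlinear, no symmetry | [10] |

A single isobaric fluid is equivalent to dust and a cosmological constant [3]. Its stability therefore follows from the theorems of Hadžić and Speck [7] and Friedrich [8]. The difficulty with dust is that the density appears to lose a derivative. Both proofs repair this loss by using the one available flow, as a commuting vector field in [7] and as a gauge in [8]. Several fluids provide no such preferred flow.

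We instead recover the derivative for each fluid separately, from its expansion and vorticity. To our knowledge, Theorem 1 below is the first future stability theorem without symmetry for self-gravitating fluids that exchange energy and momentum. It also appears to be new for two non-interacting dusts, such as baryons and cold dark matter.

Several tools are borrowed. The frame formulation follows Fournodavlos and Smulevici [11]. The treatment of frame components as decaying variables appears in [12]. Transport and div–curl estimates are standard in fluid mechanics; see [13] for the relativistic case. Our local existence argument adapts that of Fourès-Bruhat for one dust [14].

## 2. Equations of motion

Consider $N$ fluids of the form (1). The isobaric approximation takes each pressure $p_i$ to be constant in space and time. Define

$$m_i=\rho_i+p_i,\qquad M=\sum_i m_i,\qquad \Lambda_*=\Lambda-\sum_ip_i=3H_\infty^2 .$$

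We assume $\Lambda_*>0$ throughout. The bare constant $\Lambda$ may vanish, and the $m_i$ may have either sign. The field equations are

$$R_{\mu\nu}=\Lambda_*g_{\mu\nu}+\sum_i m_i\left(u_{i\mu}u_{i\nu}+\tfrac12g_{\mu\nu}\right),\tag{2}$$

$$\nabla_\mu(m_iu_i^\mu u_i^\nu)=Q_i^\nu,\qquad \sum_iQ_i^\nu=0.\tag{3}$$

Species labels are summed only where shown. Wherever $\rho_i\neq0$,

$$1+\omega_i=\frac{m_i}{m_i-p_i}.\tag{4}$$

A *background* will mean a flat FLRW solution on $[0,\infty)\times\mathbb T^3$ with $a(0)=1$ and $H(0)>0$. Summing (3) gives $M\propto a^{-3}$, and hence

$$3H^2=\Lambda_*+M(0)\,a^{-3}\tag{5}$$

for every interaction. This is the known degeneracy with $\Lambda$CDM [3]. In particular, $H$ moves monotonically from $H(0)$ to $H_\infty$.

## 3. Evolution of the equations of state

Take the three species of [1], with $C$ a conserved dust. Let $Q_{AB}$ be the rate at which $A$ gains energy from $B$. Put $q=Q_{AB}/H$ and $\eta=\log a$, and let a prime denote $d/d\eta$. Then

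$$m_A'=-3m_A+q,\qquad m_B'=-3m_B-q.\tag{6}$$

Here $q$ may depend on time and on the state in any continuous way.

**Proposition 1.** *Let $p_A,p_B<0$. A solution of (6) on $[0,\infty)$ satisfies $(\omega_A,\omega_B)\to(-1,-1)$ if and only if, along that solution,*

$$d(\eta):=\sup_{0\le\sigma\le1}\left|\int_\eta^{\eta+\sigma}q\right|\longrightarrow0 .$$

*Proof.* Since $m_A+m_B\to0$, equation (4) shows that the stated limit is equivalent to $m_A\to0$. The identity

$$\int_\eta^{\eta+\sigma}q=m_A(\eta+\sigma)-m_A(\eta)+3\int_\eta^{\eta+\sigma}m_A$$

gives necessity. Conversely, variation of constants and one integration by parts give $|m_A(\eta+1)|\le e^{-3}|m_A(\eta)|+2d(\eta)$. Hence $d\to0$ implies $m_A\to0$. ∎

Integral conditions of this kind are classical for perturbed differential equations [15].

## 4. The interaction term

### 4.1 Types I–III: a shared velocity

Because $\omega_i\rho_i=p_i$, the Type I coupling of [1] is $q=\alpha p_B$, and Types II and III are $q=\alpha p_A+\beta p_B$. The choice $\alpha=\beta=e^{-\eta}$ made there gives $q=q_0e^{-\eta}$ with $q_0$ constant. Then

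$$m_A=\tfrac12q_0e^{-\eta}+\left(m_A(0)-\tfrac12q_0\right)e^{-3\eta}.$$

For $p_A,p_B<0$ and all initial densities it follows that

$$e^\eta(1+\omega_A)\to\frac{q_0}{2|p_A|},\qquad e^\eta(1+\omega_B)\to-\frac{q_0}{2|p_B|}.\tag{7}$$

Thus $(-1,-1)$ attracts in all three types. The portraits in [1] treat $\rho_A/\rho_B$ as a fixed or separately evolved quantity, whereas constant pressures force it to equal $p_A\omega_B/(p_B\omega_A)$. Equation (5) also excludes the Big Rip suggested there.

To extend (6) beyond FLRW, let $A$ and $B$ share a geodesic velocity $u$ with expansion $\theta=\nabla_\mu u^\mu$, and set

$$Q_A^\mu=-Q_B^\mu=\tfrac13\theta\,q\,u^\mu,\qquad u^\mu\partial_\mu\eta=\tfrac13\theta,\qquad \eta|_{t=0}=0.\tag{8}$$

The dust $C$ keeps its own geodesic velocity.

### 4.2 Type IV: independent velocities

Now give every fluid its own velocity. Let fluid $i$ feed fluid $j$ at a constant rate $\Gamma_{ij}\ge0$, with $\Gamma_{ii}=0$, and let the energy arrive at rest relative to $j$:

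$$Q_i^\mu=\sum_j\left(\Gamma_{ji}m_ju_i^\mu-\Gamma_{ij}m_iu_j^\mu\right).\tag{9}$$

For example, $Q_B^\mu=\Gamma(\rho_A+p_A)u_B^\mu$ describes dark energy feeding geodesic dark matter. It is an analogue of the constant-rate couplings in [5].

With $W_{ij}=-g(u_i,u_j)$, the components of (3) along and orthogonal to $u_i$ are

$$\nabla_\mu(m_iu_i^\mu)=\sum_j\left(\Gamma_{ji}m_j-\Gamma_{ij}W_{ij}m_i\right),\tag{10}$$

$$\nabla_{u_i}u_i=f_i:=-\sum_j\Gamma_{ij}\left(u_j-W_{ij}u_i\right).\tag{11}$$

As is usual for dust, we impose (11) also where $m_i=0$.

Define the matrix $L$ by $(Lx)_i=\sum_j\Gamma_{ij}(x_i-x_j)$. Let $|L|$ be the matrix with entries $|L_{ij}|$, and let $\lambda$ be its spectral radius. When only $A$ and $B$ interact,

$$\lambda=\Gamma_{AB}+\Gamma_{BA}.$$

On a background, $a^3m=e^{-tL^{T}}m(0)$. The matrix $e^{-tL^T}$ is non-negative with unit column sums, so $m_i=O(a^{-3})$ whatever the rates.

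### 4.3 Main results

Initial data consist of a metric $h$, a second fundamental form $K$, functions $m_i$ and the tangential parts $v_i$ of the velocities. They are smooth on $\mathbb T^3$ and satisfy the Einstein constraints. We measure the distance between data $(h,K,m_i,v_i)$ in $H^4\times H^3\times H^3\times H^4$.

**Theorem 1 (stability).** *Let $\lambda<H_\infty$ and $0<\nu<H_\infty-\lambda$. Fix any background solution of (2), (10), (11). All data sufficiently close to it develop into a smooth solution on $[0,\infty)\times\mathbb T^3$, with $g=-dt^2+h_t$, that has the following properties.*

1. *It is future causally geodesically complete, and $e^{-2H_\infty t}h_t$ converges smoothly to a Riemannian metric.*
2. *With $\theta_i=\nabla_\mu u_i^\mu$, uniformly in space,*
$$|K-H_\infty h|_h+|v_i|_h+|\theta_i-3H_\infty|\le Ce^{-\nu t}.\tag{12}$$
3. *$|m_i|\le Ce^{-3H_\infty t}$. Hence $1+\omega_i=O(e^{-3H_\infty t})$ as $t\to\infty$ for every fluid with $p_i\ne0$.*
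4. *The quantities $|K-H(t)h|_h$, $|v_i|_h$, $|\theta_i-3H(t)|$ and the perturbations of $m_i$ tend to zero, uniformly on $[0,\infty)\times\mathbb T^3$, as the data tend to the background.*

**Theorem 2 (sharpness).** *Consider $A$, $B$ and $C$, with only $A$ and $B$ interacting through (9), and a background with $m_A+m_B\neq0$. If $\Gamma_{AB}+\Gamma_{BA}\ge H_\infty$, there are data arbitrarily close to the background for which (12) fails for every $\nu>0$. If the inequality is strict, property 4 also fails, so the background is Lyapunov unstable.*

**Theorem 3 (arbitrary energy exchange).** *For the interaction (8) and data close to a background, the metric and velocities are independent of $q$ and satisfy properties 1 and 2 for any fixed $\nu\in(0,H_\infty)$. Equations (6) hold along every flow line of $u$, and $\eta-H_\infty t$ is bounded. Proposition 1 therefore applies on each flow line on which (6) has a global solution. For Types I–III with $p_A,p_B<0$, the limits (7) hold uniformly in space.*

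## 5. Evolution equations without symmetry

From now on we choose the unit of length so that $H_\infty=1$.

Given a smooth solution, use Gaussian coordinates $g=-dt^2+h_t$. Set $e_0=\partial_t$ and take an orthonormal spatial frame $e_I=e_I^a\partial_a$ that is parallel along $e_0$, with initial components $h^{-1/2}$. Repeated frame indices $I,J,P,S\in\{1,2,3\}$ are summed. Write

$$\nabla_Ie_0=K_{IJ}e_J,\qquad \nabla_Ie_J=K_{IJ}e_0+\gamma_{IJP}e_P,$$

$$k_{IJ}=K_{IJ}-\delta_{IJ},\qquad\kappa=k_{II},\qquad b_J=\gamma_{PJP}.$$

Here $k_{IJ}=k_{JI}$ and $\gamma_{IJP}=-\gamma_{IPJ}$. For each fluid, omitting its label, put

$$u=u^0e_0+v_Ie_I,\qquad u^0=\sqrt{1+|v|^2},\qquad w=v/u^0,\qquad Z_{IJ}=e_Iv_J.$$

Collect the components as

$$U=(e,k,\gamma,m_i,v_i),\qquad V=(U,Z_i).$$

The frame components $e=(e^a_I)$ are among the unknowns, so every background tends to $V=0$. The symbol $\mathcal N$ denotes any smooth function of $V$ that vanishes at $V=0$ together with its first derivatives. It contains no derivatives of $V$.

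### 5.1 Geometry

Let $\bar\nabla$ be the connection of $h_t$. Its Ricci tensor is $\bar R_{IJ}=e_P\gamma_{IJP}-e_Ib_J$ plus terms quadratic in $\gamma$. The standard $3+1$ identities are

$$\partial_te_I^a=-K_{IJ}e_J^a,\qquad \partial_tK_{IJ}+K_{PP}K_{IJ}+\bar R_{IJ}=R_{IJ},$$

$$\partial_t\gamma_{IJP}+K_{IS}\gamma_{SJP}=\bar\nabla_JK_{PI}-\bar\nabla_PK_{JI},$$

$$\partial_tK_{II}+|K|^2=-R_{00},\qquad \bar\nabla_IK_{IJ}-\bar\nabla_JK_{II}=R_{0J}.$$

By (2), $R_{IJ}=(3+M/2)\delta_{IJ}+\mathcal N$, $R_{00}=-3+M/2+\mathcal N$ and $R_{0J}=\mathcal N$. Therefore

$$\begin{aligned}
\partial_te&=-e+\mathcal N,\\
\partial_tk_{IJ}&=-e_P\gamma_{IJP}+e_Ib_J-3k_{IJ}-\left(\kappa-\tfrac12M\right)\delta_{IJ}+\mathcal N,\\
\partial_t\gamma_{IJP}&=e_Jk_{PI}-e_Pk_{JI}-\gamma_{IJP}+\mathcal N,\\
\partial_t\kappa&=-2\kappa-\tfrac12M+\mathcal N,
\end{aligned}\tag{13}$$

with the constraints

$$e_Ik_{IJ}=e_J\kappa+\mathcal N,\qquad e_Ib_I=2\kappa-M+\mathcal N.\tag{14}$$

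The second constraint follows by comparing the trace of the $k$ equation with the $\kappa$ equation and using $\gamma_{IIP}=-b_P$.

### 5.2 Fluids

For each fluid,

$$\nabla_Iu=(w_JZ_{IJ}+K_{IJ}v_J)\,e_0+(Z_{IJ}+u^0K_{IJ}+v_P\gamma_{IPJ})\,e_J,\qquad \nabla_0u=\frac{f}{u^0}-w_I\nabla_Iu.\tag{15}$$

Every frame component of $\nabla u$ is thus a smooth function of $V$. At $V=0$ we have $\nabla_Iu=e_I$ and $\nabla_0u=0$.

Let $\vartheta=\theta-3$ and $\zeta=du^\flat$. From (15),

$$\vartheta=(\delta_{IJ}-w_Iw_J)Z_{IJ}+F_1(U),\qquad \zeta_{IJ}=Z_{IJ}-Z_{JI}+F_2(U),\tag{16}$$

where $F_1,F_2$ are smooth and vanish at $U=0$. Moreover $\vartheta=Z_{II}+\kappa+\mathcal N$.

**Lemma 1.** *With $D_i=\partial_t+w_{iI}e_I$,*

$$\begin{aligned}
D_im_i&=-3m_i-(L^Tm)_i+\mathcal N,\\
D_iv_{iJ}&=-v_{iJ}+(Lv_J)_i+\mathcal N,\\
D_i\vartheta_i&=-2\vartheta_i+(L\vartheta)_i-\tfrac12M+\mathcal N,\\
D_i\zeta_{iIJ}&=-2\zeta_{iIJ}+(L\zeta_{IJ})_i+\mathcal N.
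\end{aligned}\tag{17}$$

*In the first equation, $\mathcal N$ is linear in the $m_j$, with coefficients that vanish at $V=0$.*

*Proof.* On functions, $u_i=u_i^0D_i$, and $u_i^0=1+\mathcal N$. Also $W_{ij}-1=\frac12g(u_i-u_j,u_i-u_j)=\mathcal N$. The first two equations now follow from (10), (11) and (15).

Next, $\nabla_\mu W_{ij}=g(u_i-u_j,\nabla_\mu u_i-\nabla_\mu u_j)=\mathcal N$, because both factors vanish at $V=0$. Differentiating $f_i$ therefore gives

$$\nabla_\mu f_i^\mu=(L\vartheta)_i+\mathcal N,\qquad df_i^\flat=(L\zeta)_i+\mathcal N.$$

No density gradient appears, since $f_i$ is independent of the densities.

The Raychaudhuri identity reads

$$u(\theta)=\nabla_\mu f^\mu-\nabla_\mu u^\nu\nabla_\nu u^\mu-R_{\mu\nu}u^\mu u^\nu .$$

By (15), $\nabla_\mu u^\nu\nabla_\nu u^\mu=3+2\vartheta+\mathcal N$. By (2), $R_{\mu\nu}u^\mu u^\nu=-3+M/2+\mathcal N$. This proves the third equation.

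Finally, $\iota_u\zeta=f^\flat$, so Cartan's formula gives $\mathcal L_u\zeta=df^\flat$. We have

$$(\mathcal L_u\zeta)_{IJ}=u(\zeta_{IJ})+\zeta(\nabla_Iu-\nabla_ue_I,e_J)+\zeta(e_I,\nabla_Ju-\nabla_ue_J).$$

All components of $\zeta$ and $\nabla_ue_I$ vanish at $V=0$. The right side is therefore $u(\zeta_{IJ})+2\zeta_{IJ}+\mathcal N$, which proves the fourth equation. ∎

## 6. Energy estimates

Fix integers $s\ge3$ and $n\in\{0,1\}$. With spatial multi-indices $\ell$ and the coordinate measure on $\mathbb T^3$, define

$$\|\phi\|_s^2=\sum_{n\le|\ell|\le s}\|\partial^\ell\phi\|_{L^2}^2.$$

Everything in this section holds for both values of $n$. We will use $n=0$ at late times. We will use $n=1$, for which $\|V\|_s$ vanishes on a background, on finite time intervals.

Assume $\|V\|_{C^1}\le R$, where $R$ need not be small. Constants may depend on $R$, $s$, $\nu$ and the rates. Put $\mathcal R=\|V\|_{C^1}\|V\|_s$. The Gagliardo–Nirenberg and Moser inequalities [16] give

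$$\|F(V)\|_s\le C\|V\|_s\ \text{ if }F(0)=0,\qquad \|\mathcal N\|_s\le C\mathcal R,\tag{18}$$

$$\|[\partial^\ell,\phi]\psi\|_{L^2}\le C\left(\|\partial\phi\|_{L^\infty}\|\psi\|_{H^{s-1}}+\|\partial\phi\|_{H^{s-1}}\|\psi\|_{L^\infty}\right),\qquad|\ell|\le s.\tag{19}$$

The first bound in (18) also holds with $U$ in place of $V$. Norms of $\zeta$ refer to its components $\zeta_{IJ}$.

### 6.1 Recovering the lost derivative

**Lemma 2.** *For each fluid, $\|Z\|_s\le CX$, where $X=\|U\|_s+\|\vartheta\|_s+\|\zeta\|_s$.*

*Proof.* Fix $n\le|\ell|\le s$, and put $\phi=\partial^\ell v$ and $Y_{IJ}=e_I\phi_J$. Since $Z_{IJ}=e_I^a\partial_av_J$, inequality (19) gives

$$\|Z\|_{H^{s-1}}\le CX,\qquad\|\partial^\ell Z-Y\|_{L^2}\le CX.$$

Apply $\partial^\ell$ to (16), and use (19) on $[\partial^\ell,w_Iw_J]Z_{IJ}$. This yields

$$\|Y-Y^T\|_{L^2}+\|Y_{II}-w_Iw_JY_{IJ}\|_{L^2}\le CX.$$

We integrate the identity

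$$|Y|^2=\tfrac12|Y-Y^T|^2+(Y_{II})^2+e_I\left(\phi_JY_{JI}-\phi_IY_{JJ}\right)-\phi_J[e_I,e_J]\phi_I .$$

Here $[e_I,e_J]=(\gamma_{IJP}-\gamma_{JIP})e_P$ and $\int e_I\psi=-\int(\partial_ae_I^a)\psi$. The last two terms therefore contribute at most $CX\|Y\|_{L^2}$. Since $|w|^2\le r:=R^2/(1+R^2)$,

$$\|Y\|_{L^2}^2\le CX^2+\left(r\|Y\|_{L^2}+CX\right)^2+CX\|Y\|_{L^2}.$$

As $r<1$, we conclude that $\|Y\|_{L^2}\le CX$. ∎

The proof never inverts the matrix $e_I^a$. Its constant is therefore uniform as $e\to0$.

### 6.2 Decay of the energy

**Lemma 3.** *Let $0<\nu<1-\lambda$. There is a functional $E_s$ with $C^{-1}\|V\|_s\le E_s\le C\|V\|_s$ such that, for almost every $t$,*

$$\frac{dE_s}{dt}\le\left(-\nu+C\|V\|_{C^1}\right)E_s.\tag{20}$$

*Proof.* Apply $\partial^\ell$ to (13) and (14). By (18) and (19), the differentiated variables satisfy the same equations, with each $\mathcal N$ replaced by an error of $L^2$ norm at most $C\mathcal R$. In the next three displays, $k,\kappa,\gamma,b,M$ stand for these differentiated variables. The sign $\simeq$ omits products of such errors with $k$, $\kappa$ or $\gamma$.

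The symmetries of $k$ and $\gamma$ give

$$-k_{IJ}e_P\gamma_{IJP}+\tfrac12\gamma_{IJP}(e_Jk_{PI}-e_Pk_{JI})=-e_P(k_{IJ}\gamma_{IJP}).$$

The two constraints (14) give

$$k_{IJ}e_Ib_J\simeq e_I(k_{IJ}b_J-\kappa b_I)+2\kappa^2-M\kappa .$$

Combining these with (13),

$$\tfrac12\partial_t\left(|k|^2+\kappa^2+\tfrac12|\gamma|^2\right)\simeq e_P\left(k_{PJ}b_J-\kappa b_P-k_{IJ}\gamma_{IJP}\right)-3|k|^2-\kappa^2-\tfrac12|\gamma|^2-M\kappa .$$

Integrate and sum over $\ell$. For $G^2=\|k\|_s^2+\|\kappa\|_s^2+\frac12\|\gamma\|_s^2$, the first term on the right contributes at most $C\|\partial e\|_{L^\infty}G^2$. Together with the first equation of (13), this gives

$$\frac{d}{dt}\left(G+\|e\|_s\right)\le-\left(G+\|e\|_s\right)+\|M\|_s+C\mathcal R.\tag{21}$$

For the fluids, suppose that $\phi$ is one of $m_i,v_i,\vartheta_i,\zeta_i$ and that $D_i\phi=-\mu\phi+S$ with $\mu$ constant. Commute with $\partial^\ell$, use (19), and integrate the transport term by parts:

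$$\frac d{dt}\|\phi\|_s\le-\mu\|\phi\|_s+\|S\|_s+C\mathcal R.\tag{22}$$

Each fluid is estimated along its own flow. For $m_i$ take $\mu=3+\sum_j\Gamma_{ij}$ and $S=\sum_j\Gamma_{ji}m_j+\mathcal N$. The exchange terms cancel in the sum over $i$, leaving

$$\frac d{dt}\sum_i\|m_i\|_s\le-3\sum_i\|m_i\|_s+C\mathcal R.\tag{23}$$

Since $1-\nu>\lambda$, the Neumann series shows that the row vector

$$c=(1,\dots,1)\left((1-\nu)I-|L|\right)^{-1}$$

has positive entries. It satisfies $c|L|\le(1-\nu)c$ entrywise. For $\Phi=\sum_ic_i(\|v_i\|_s+\|\vartheta_i\|_s+\|\zeta_i\|_s)$, equations (17) and (22) then give

$$\frac{d\Phi}{dt}\le-\nu\Phi+\tfrac12\Big(\sum_ic_i\Big)\|M\|_s+C\mathcal R.\tag{24}$$

Set

$$E_s=G+\|e\|_s+\Phi+\Big(1+\sum_ic_i\Big)\sum_j\|m_j\|_s .$$

This is equivalent to $\|V\|_s$ by Lemma 2 and (18). Add (21), (24) and the corresponding multiple of (23). Because $\nu<1$, the damping in (23) absorbs both terms in $\|M\|_s$, and (20) follows. ∎

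## 7. Stability of the attractor

### 7.1 Proof of Theorem 1

*Continuation.* Appendix A provides a smooth local solution, and Gaussian coordinates exist near the initial slice. Suppose that $\|V\|_{C^1}$ stays bounded on a finite interval $[0,T)$. Lemma 3 then bounds every $H^s$ norm of $V$, and the evolution equations bound all time derivatives. Hence $V$ extends smoothly to $t=T$.

The frame remains nondegenerate, since $\partial_t\log\det e=-3-\kappa$. We thus obtain smooth data at $T$ that satisfy the constraints, and Appendix A continues the solution in the same gauge.

*Late times.* Take $s=3$, $n=0$ and $R=1$. Since $H^3(\mathbb T^3)\subset C^1$, inequality (20) gives $\dot E_3\le-\nu E_3+CE_3^2$ while $\|V\|_{C^1}\le1$. A sufficiently small $E_3$ decreases, which preserves this bound. Hence there is $\varepsilon_1>0$ with the following property. If $\|V(T)\|_{H^3}\le\varepsilon_1$ at some time $T$, the solution is global and

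$$\|V(t)\|_{H^3}\le C\|V(T)\|_{H^3}\,e^{-\nu(t-T)},\qquad t\ge T.\tag{25}$$

The constants do not depend on $T$.

*Reaching late times.* The background $\bar V(t)$ is spatially constant and tends to zero. Choose $T$ with $\|\bar V(T)\|_{H^3}\le\varepsilon_1/2$. Data at distance $\varepsilon$ from the background satisfy $\|V(0)-\bar V(0)\|_{H^3}\le C\varepsilon$.

Work on the largest initial subinterval of $[0,T]$ on which the solution exists and $\|V-\bar V\|_{H^3}\le1$. There, Lemma 3 with $n=1$ gives $\|\partial V\|_{H^2}\le C_T\varepsilon$. In particular $\|\partial U\|_{L^\infty}+\|Z\|_{L^\infty}\le C_T\varepsilon$.

Both $U$ and $\bar U$ solve one system of the form $\partial_tU=F(U)+F^a(U)\partial_aU$ with smooth coefficients. Gronwall's inequality at each point gives $\|U-\bar U\|_{L^\infty}\le C_T\varepsilon$. Hence

$$\|V-\bar V\|_{H^3}\le C_T\varepsilon.\tag{26}$$

For small $\varepsilon$ the subinterval is therefore all of $[0,T]$, and (25) applies. This proves global existence and property 2. Property 4 follows from (25) and (26) by taking first $T$ large and then $\varepsilon$ small.

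*Asymptotic geometry.* The norm $\|V\|_{C^1}$ is now integrable in time, so (20) gives $\|V\|_{H^s}\le C_se^{-\nu t}$ for every $s$. The rescaled frame $\tilde e=\exp(t)\,e$ satisfies $\partial_t\tilde e=-k\tilde e$, and so converges in every $H^s$. The limit is nondegenerate because $\kappa$ is integrable. This gives the convergence of the rescaled metric.

Along a future-directed causal geodesic with affine parameter $\tau$ and tangent $\xi$,

$$\frac{d^2t}{d\tau^2}=-K_{IJ}\xi^I\xi^J.$$

The right side is non-positive at late times, so $dt/d\tau$ is bounded. The slices are compact, so an inextendible geodesic reaches every large $t$. It therefore has infinite affine length. This proves property 1.

*Densities.* Let $y_i(t)=\max_x|m_i|$. At a spatial extremum the transport term vanishes, so Lemma 1 gives, almost everywhere,

$$\dot y_i\le-\Big(3+\sum_j\Gamma_{ij}\Big)y_i+\sum_j\Gamma_{ji}y_j+Ce^{-\nu t}\sum_jy_j .$$

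Summing over $i$ and integrating gives $\sum_iy_i\le Ce^{-3t}$. With (4), this proves property 3. ∎

### 7.2 Proof of Theorem 2

Take homogeneous data with the background values of $h$ and $m_i$, and put $u_i=\cosh\psi_i\,e_0+\sinh\psi_i\,e_1$. Choose

$$\sinh2\psi_A=\varepsilon m_B,\qquad \sinh2\psi_B=-\varepsilon m_A,\qquad\psi_C=0,$$

$$K_{IJ}=\Big(1+\tfrac13\sum_im_i\cosh^2\psi_i\Big)^{1/2}\delta_{IJ}.$$

The total momentum density $\frac12\sum_im_i\sinh2\psi_i$ vanishes, and the Hamiltonian constraint holds. The data tend to the background as $\varepsilon\to0$. For $\varepsilon\ne0$, the relative rapidity $\Delta=\psi_A-\psi_B$ is nonzero because $m_A+m_B\ne0$.

By uniqueness the solution keeps the symmetries of the data. Thus $\gamma=0$, $K$ is diagonal, and the $v_i$ point along $e_1$. Equation (11) becomes

$$\dot\psi_A=-K_{11}\tanh\psi_A+\Gamma_{AB}\frac{\sinh\Delta}{\cosh\psi_A},\qquad \dot\psi_B=-K_{11}\tanh\psi_B-\Gamma_{BA}\frac{\sinh\Delta}{\cosh\psi_B}.$$

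Subtracting gives the exact relation

$$\dot\Delta=\left(\Gamma_{AB}\cosh\psi_B+\Gamma_{BA}\cosh\psi_A-K_{11}\right)\frac{\sinh\Delta}{\cosh\psi_A\cosh\psi_B}.$$

Hence $\Delta$ never vanishes, and

$$\frac d{dt}\log|\Delta|\ge(\lambda-K_{11})\,\chi,\qquad\chi=\frac{\tanh\psi_A-\tanh\psi_B}{\psi_A-\psi_B}\in(0,1].\tag{27}$$

Let $\lambda\ge1$ and suppose that (12) holds for some $\nu>0$. The right side of (27) is then at least $-Ce^{-\nu t}$, so $|\Delta|$ stays bounded away from zero. This contradicts $v_A,v_B\to0$.

Now let $\lambda>1$, and suppose that $|K-H(t)h|_h+|v_A|+|v_B|\le(\lambda-1)/2$ throughout the evolution. The $m_i$ solve linear equations with bounded coefficients, so the solution is global. The factor $\chi$ is bounded below by a positive constant, and $\lambda-K_{11}\ge(\lambda-1)/4$ at late times. By (27), $|\Delta|\to\infty$, which contradicts the assumed bound. Every one of these solutions therefore leaves a fixed neighbourhood of the background. ∎

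Since $\cosh\Delta=-g(u_A,u_B)$ is a scalar, the growing mode is not a coordinate effect.

### 7.3 Proof of Theorem 3

Under (8), the pairs $(m_A+m_B,u)$ and $(\rho_C,u_C)$ solve (2), (10) and (11) with $N=2$ and $\Gamma=0$. This system does not contain $q$, and Theorem 1 applies to it with $\lambda=0$. By property 4 and $\inf_tH>0$, we have $\theta>0$ everywhere.

The remaining content of (3) is $u(m_A)+\theta m_A=\theta q/3$. In the parameter $\eta$ this is (6). Along a flow line,

$$\frac{d\eta}{dt}=\frac{\theta}{3u^0}=1+O(e^{-\nu t}),$$

so $\eta-t$ is uniformly bounded. For Types I–III, the explicit solution of Section 4.1 holds on every flow line. The initial values of $m_A$ and $m_B$ are bounded on $\mathbb T^3$, so the limits (7) are uniform. ∎

## 8. Discussion and Conclusion

The state $(\omega_A,\omega_B)=(-1,-1)$ identified in [1] attracts for all three couplings considered there when both pressures are negative. Proposition 1 characterises every energy exchange with this property. The state also survives small nonlinear perturbations of the geometry and of the fluids, including vorticity and independently moving dust.

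Independent dark velocities introduce a threshold that no isotropic phase portrait can detect. Under (9), a fluid recoils when it delivers energy at rest relative to another. The recoil increases their relative velocity at the rate $\Gamma_{AB}+\Gamma_{BA}$, while expansion reduces it at the rate $H_\infty$. Isotropic solutions reach the attractor for all rates, but the attractor is exponentially stable under the full equations exactly when

$$\Gamma_{AB}+\Gamma_{BA}<H_\infty=\sqrt{(\Lambda-p_A-p_B)/3}.$$

These conclusions rest on the following assumptions.

i. The pressures are constant in space and for all future time, and radiation is neglected.

ii. The data lie on $\mathbb T^3$ near a flat FLRW solution, so collapsed structures are excluded. We do not construct the smooth conformal boundary that [8] obtains for one dust.

iii. The exchange has the form (8) or (9). Couplings that make the accelerations depend on the densities introduce density gradients into Lemma 1 and are not covered.

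iv. The condition $\lambda<H_\infty$ is sufficient for any number of fluids. We have proved it necessary only for two interacting fluids and dust.

## Appendix A. Local existence

We use Leray's theorem [14, 17] in the following form. Consider a diagonal quasilinear system $\mathcal P_\sigma\phi_\sigma=F_\sigma$. Suppose there are integers $s_\sigma,t_\sigma$ such that:

- $\mathcal P_\sigma$ has order $s_\sigma-t_\sigma+1$.
- Its coefficients and $F_\sigma$ depend smoothly on derivatives of each $\phi_\tau$ of order at most $s_\tau-t_\sigma$. A negative value means no dependence.
- On the data, each $\mathcal P_\sigma$ is strictly hyperbolic, with the conormal of the initial slice interior to all the hyperbolicity cones.

Then smooth compatible Cauchy data have a unique local smooth solution.

In harmonic coordinates, with $\Box=g^{\mu\nu}\partial_\mu\partial_\nu$, equation (2) reads

$$\Box g=P(g,\partial g)-2\sum_iS_i,\qquad S_i=m_i\left(u_i^\flat\otimes u_i^\flat+\tfrac12g\right).$$

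For one dust, this equation is differentiated along the flow [14]. For several, we first split the metric as $g=g^{(0)}+\sum_ig^{(i)}$ and solve

$$\Box g^{(0)}=P(g,\partial g),\qquad u_i^\mu\partial_\mu\left(\Box g^{(i)}+2S_i\right)=0,\tag{A1}$$

together with (10) and (11). In (A1) we eliminate $u_i^\mu\partial_\mu m_i$ by means of (10). All four components of each $u_i$ are unknowns.

The field $g^{(0)}$ carries the usual harmonic-gauge data $(g,\partial_tg)$. For $i\ge1$ we set $g^{(i)}=\partial_tg^{(i)}=0$ and $\partial_t^2g^{(i)}=-2S_i/g^{00}$ initially. The initial values of $\partial_t^2g^{(0)}$ and $\partial_tu_i$ are fixed by their equations.

The following indices satisfy Leray's conditions.

| Unknown | Principal operator | $(s,t)$ | Other terms depend at most on |
|---|---|---|---|
| $g^{(0)}$ | $\Box$ | $(3,2)$ | first derivatives of the metric pieces |
| $g^{(i)}$ | $u_i^\sigma g^{\mu\nu}\partial_\sigma\partial_\mu\partial_\nu$ | $(3,1)$ | second derivatives of the metric pieces, $\partial u_j$, $m_j$ |
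| $u_i$ | $u_i^\mu\partial_\mu$ | $(2,2)$ | first derivatives of the metric pieces, $u_j$ |
| $m_i$ | $u_i^\mu\partial_\mu$ | $(1,1)$ | first derivatives of the metric pieces, $\partial u_j$, $m_j$ |

The third row uses the absence of densities from (11). A nonzero covector that annihilates a timelike vector is spacelike. Hence the symbol $(u_i\cdot\xi)\,g^{-1}(\xi,\xi)$ has three distinct real roots in $\xi_0$ for every nonzero spatial $\xi$. All the operators are therefore strictly hyperbolic with respect to $dt$, and Leray's theorem applies.

The quantity $\Box g^{(i)}+2S_i$ vanishes initially and is constant along $u_i$. It thus vanishes everywhere, and $g$ solves the reduced Einstein equations. By (11), $z_i=1+g(u_i,u_i)$ satisfies

$$u_i(z_i)=2\sum_j\Gamma_{ij}W_{ij}\,z_i,$$

so the velocities stay normalised. Equations (10) and (11) then imply (3) with (9), and the total energy-momentum tensor is conserved. The initial constraints and the Bianchi identity propagate the harmonic gauge in the usual way, so (2) holds.

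Conversely, given a solution in harmonic coordinates, define $g^{(i)}$ by $\Box g^{(i)}=-2S_i$ with zero Cauchy data, and put $g^{(0)}=g-\sum_ig^{(i)}$. This produces a solution of (A1) with the data above, which proves local uniqueness.
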